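# Online span minimization: beating $1+e$ with randomization, and a tight deterministic bound of 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm for online span minimization whose competitive ratio is strictly below $1+e$, improving the main theorem of Calinescu, Călinescu and Wan. We prove that the optimal deterministic ratio is exactly 5, even with restarts, which closes the gap between 4 and 5. When a job's deadline is revealed only at its latest start time, we raise the randomized lower bound from $e$ to $10/3$.

## 1. Introduction

A job $j$ has a release time $r_j$, a length $p_j>0$ and a deadline $d_j$, all revealed at time $r_j$. It must start between $r_j$ and its *starting deadline* $s_j=d_j-p_j\ge r_j$, and then run without interruption. Any number of jobs may run at once. The cost, or *span*, is the measure of the set of times at which some job runs. Randomized algorithms face an oblivious adversary. We write $|\cdot|$ for Lebesgue measure, and time intervals are half-open.

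Two variants from [1] also appear:

- With *restarts*, a job may be aborted and later run from scratch. Aborted work counts towards the span.
- In the *flexible-rigid* model, $s_j$ is announced only at time $s_j$, whether or not $j$ has already run.

**Previous results.** The Doubler algorithm of Koehler and Khuller [2] is 5-competitive, and Liu and Tang [3] proved a deterministic lower bound of 4. Closing this gap is posed as an open problem in [1, 4].

Calinescu, Călinescu and Wan [1] gave a randomized algorithm whose ratio is exactly $1+e\approx3.7183$, and proved a randomized lower bound of $e$. These are also the best known bounds in the flexible-rigid model. For the related problem of line aggregation with deadlines, the ratios 4 and $e$ are optimal [5, 6].

**New results.**

**Theorem 1.** There is a randomized online algorithm for span minimization with competitive ratio at most $1+e-\frac1{352}<3.7155$. It uses neither restarts nor lookahead, and it also works in the flexible-rigid model.

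**Theorem 2.** No deterministic online algorithm has competitive ratio below 5, even if deadlines are known on release and restarts are allowed. Hence Doubler is optimal.

**Theorem 3.** In the flexible-rigid model without restarts, no randomized algorithm has competitive ratio below $10/3$.

| Setting | Previously | Now |
|---|---|---|
| Deterministic, with or without restarts | $[4,\,5]$ | exactly $5$ |
| Randomized | $[e,\,1+e]$ | $[e,\,3.7155]$ |
| Randomized, flexible-rigid | $[e,\,1+e]$ | $[10/3,\,3.7155]$ |

The gain in Theorem 1 is small, and we do not retain the $O(n\log n)$ running time of [1]. The exact randomized ratio remains open. Theorem 3 shows that any algorithm with ratio below $10/3$ and no restarts must use advance knowledge of deadlines.

## 2. Proof of Theorem 1

The algorithm of [1] pays at most OPT while the optimum is busy, and at most $e\cdot\mathrm{OPT}$ in expectation elsewhere. In a tight instance it therefore nearly fills the optimum's busy intervals. We detect nearly filled intervals and occasionally keep the machine on after them.

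This can lose when a nearly filled interval consists largely of the optimum's idle time. However, randomly scaled powers of $e$ cannot fill a fixed idle gap without waste. In that case the original algorithm already beats its bound.

### 2.1 The algorithm

Job $j$ *fits* $[u,v)$ if $u\le s_j$, $r_j+p_j\le v$ and $p_j\le v-u$. It can then run inside this interval from time $\max(u,r_j)$.

Our algorithms open intervals called *reservations*, each at the time of its left endpoint. Every job runs in the first opened reservation that it fits. The span is at most the measure of the union of the reservations.

Draw $y$ uniformly from $[0,1)$. The numbers $e^{k+y}$, $k\in\mathbb Z$, are the *levels*. For $x>0$ let $\langle x\rangle$ be the least level that is at least $x$, and put $\langle0\rangle=0$. Let $\kappa=e/(e-1)$. The levels up to and including a level $L$ sum to $\kappa L$. Since levels have intensity $dL/L$,
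$$\mathbb E\langle x\rangle=(e-1)x,\qquad \mathbb E\sum_{x<L<x'}L=(x'-x)^+ .\tag{1}$$

**Algorithm A** (from [1]). If at time $s_j$ job $j$ fits no reservation opened so far, open $[s_j,s_j+\langle p_j\rangle)$. We call this a *bid triggered by $j$*. Ties are processed in a fixed order.

A *candidate* is an interval $[s_i,\max(s_i,r_j)+p_j)$, where $i$ and $j$ are jobs. For a candidate $I$, let $X_I$ be the union of the bids of A that are contained in $I$. Put $\eta=1/140$, and call $I$ *dense* if
$$\mathbb E_y|X_I|\ge(1-\eta)|I|.$$
Density does not depend on the sampled $y$. The dense intervals ending at time $b$ are determined by the input seen before $b$, even in the flexible-rigid model.

**Algorithm B.** At the right endpoint of every dense interval $[a,b)$, open the reservation $[b,2b-a)$, called its *echo*. In addition, trigger bids by the same rule as A, applied to B's own reservations. Density always refers to A.

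**The final algorithm** runs B with probability $1/176$ and A otherwise.

### 2.2 The optimal schedule

The maximal busy intervals of a schedule are its *blocks*. We may assume that every block of the optimum is a candidate.

To see this, take an optimal schedule with the fewest blocks. Replace each block by $[a,b)$, where $a=\min s_j$ and $b=\max(\max(a,r_j)+p_j)$, both taken over the block's jobs. These jobs fit $[a,b)$, which is no longer than the block. The new intervals therefore form an optimal busy set. By minimality, no two of them overlap or touch.

Let $Y$ be this busy set, so $|Y|=\mathrm{OPT}$. Following [1, 2], we charge each bid to its *owner*, the block in which the optimum runs the triggering job. A bid starts no earlier than its owner. It is *internal* if it is contained in its owner, and *external* otherwise.

**Lemma 4.** The following hold for both A and B.

1. If $j$ triggers a bid after a reservation $R$ was opened, and $R$ ends at or after $r_j+p_j$, then $p_j>|R|$.
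2. For any $t$, the bids that end after $t$ and whose owners end by $t$ have distinct lengths.
3. The external bids of a block $C$ have total length at most $\kappa\langle|C|\rangle$. This bound lies in $[\kappa|C|,e\kappa|C|]$ and has mean $e|C|$.

*Proof.* In part 1, job $j$ would otherwise fit $R$. Part 2 follows because every triggering job involved has $r_j+p_j\le t$. For part 3, apply part 2 at the right endpoint of $C$ and use (1). ∎

Let $Z$ be the union of the dense intervals, and put $z=|Z\setminus Y|$. Let $Y_1$ be the union of the blocks that are contained in some dense interval, and let $Y_0=Y\setminus Y_1$. None of these depends on $y$. Define the gains
$$G_A=(1+e)|Y|-\mathbb E[\text{span of A}],\qquad G_B=(1+e)|Y|-\mathbb E[\text{span of B}].$$

### 2.3 The gain of B

**Lemma 5.** $G_B\ge|Y_1|-2z$.

*Proof.* Let $U=[u,v)$ be a maximal interval of $Y\cup Z$. Charge to $U$ the bids owned by its blocks and the echoes of its dense intervals. None of these starts before $u$. We bound the measure they cover after $v$.

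Let $x\le|U|$ be the largest length of a charged echo that ends after $v$. For $i=0,1$, let $T_i$ be the largest length of a block of $Y_i$ in $U$. Empty maxima are 0. These three numbers do not depend on $y$.

- Every charged echo starts by $v$, so it ends by $v+x$.
- By Lemma 4(1), a charged bid of length at most $x$ is opened before the echo defining $x$. So it also ends by $v+x$.
- By Lemma 4(1), a bid whose owner lies in a dense interval is opened before that interval's echo. So it ends by $v+\langle T_1\rangle$.
- By Lemma 4(2), the remaining charged bids that end after $v$ have distinct lengths in $(x,eT_0)$.

By (1), the expected measure covered after $v$ is at most
$$\mathbb E\max(x,\langle T_1\rangle)+(eT_0-x)^+\le (e-2)T_1+\max(x,T_1)+(eT_0-x)^+ .$$
If $eT_0\le x$, the last two terms sum to at most $|U|$. Otherwise they sum to at most $T_1+eT_0\le|U|+(e-1)T_0$. Adding $|U|$ and summing over all $U$ gives
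$$\mathbb E[\text{span of B}]\le2(|Y|+z)+(e-2)|Y_1|+(e-1)|Y_0|=(1+e)|Y|-|Y_1|+2z. \qquad∎$$

### 2.4 The gain of A

Put $\mu=5.75$. The next lemma says that a sum of distinct levels tends either to underfill a fixed gap or to overshoot it.

**Lemma 6.** Let $g,w\ge0$ be constants with $h:=g-\mu w>0$, and put $P=g-e\kappa w$. If the random variable $L$ is always either 0 or a level, then
$$\mathbb E\big[(P-\kappa L)^++(L-h)^+\big]\ge g/14 .$$

*Proof.* Write $F$ for the expression in brackets, and put $Q=P+h$. Since $e\kappa=4.300\ldots<\mu$, we have $h\le Q/2$.

Let $h\le t<Q$. Suppose no level lies in $[(Q-t)/\kappa,\,t]$, which may be empty. Then $L>t$ or $\kappa L<Q-t$, and in either case $F>t-h$.

For $Q/2\le t\le(1-1/e)Q$, this event has probability
$$1-\ln\frac{\kappa t}{Q-t}=\ln\frac{(e-1)(Q-t)}{t}.$$
For $t<Q/2$ the interval only shrinks, so the probability is at least $\ell:=\ln(e-1)=0.5413\ldots$. Hence
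$$\mathbb EF\ge \ell\Big(\frac Q2-h\Big)+Q\int_{1/2}^{1-1/e}\ln\frac{(e-1)(1-\theta)}{\theta}\,d\theta=\ell\,\frac{P-h}2+\gamma\,\frac{P+h}2,$$
where $\gamma=2-\ln4-\ell=0.0723\ldots>1/14$. The right side equals
$$\gamma g+\frac w2\big(\ell(\mu-e\kappa)-\gamma(\mu+e\kappa)\big).$$
Finally, $\ell(\mu-e\kappa)>0.78$ and $\gamma(\mu+e\kappa)<0.73$. ∎

**Lemma 7.** $175\,G_A\ge|Y_0|+2z-\frac12|Y|$.

*Proof.* Consider a run of A, and let $X$ be the union of its bids. Let $\mathcal R$ be the set of external bids that are contained in some dense interval.

For $R\in\mathcal R$, remove from $R$ all earlier bids of $\mathcal R$. What remains is an interval $R'$, because earlier bids start no later than $R$. The *core* $K(R)$ is the smallest interval containing $R'\setminus Y$; it may be empty. The cores are disjoint. Outside $Y$ they cover the same set as $\mathcal R$. Define
$$\Delta=\sum_{R\in\mathcal R}\big(|R|-|K(R)|\big),\qquad M=\sum_{R\in\mathcal R}|K(R)\cap Y|,\qquad O=\sum_{R\notin\mathcal R\text{ external}}|R\cap Y|.$$

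*Step 1: these quantities are savings.* A nonempty core $K(R)$ begins and ends outside $Y$, so any block that meets it lies strictly inside it. Such a block belongs to $Y_1$. It owns no bid, because $R$ was opened before the block starts and all the block's jobs fit $R$. By Lemma 4(3),
$$|X\setminus Y|\le\sum_{R\text{ external}}|R|-\Delta-M-O\le\sum_C\kappa\langle|C|\rangle-\Delta-O-(1+\kappa)M .$$
Put $W=|Y\setminus X|+\Delta+O$. Since $1+\kappa>2.5$, we get $G_A\ge\mathbb E[W+2.5M]$.

Each block $C\subseteq Y_0$ is a candidate that is not dense, so $\mathbb E|C\setminus X_C|\ge\eta|C|$. A point of $C\setminus X_C$ lies either outside $X$ or in an external bid, and it lies in no core. Thus $\mathbb EW\ge\eta|Y_0|$. Since also $W\ge\Delta$,
$$5G_A\ge4\eta|Y_0|+\mathbb E[\Delta+12.5M].\tag{2}$$

*Step 2: segments.* We use a decomposition into maximal-scoring segments, as in Ruzzo and Tompa [8]. Give each set $V$ the additive score
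$$H(V)=|V\setminus Y|-\mu|V\cap Y|.$$
In each maximal interval of $Z$, choose a subinterval of maximum score. If its score is positive, call it a *segment* and recurse on the two remaining pieces.

By maximality, each segment begins and ends with a whole maximal interval of $Z\setminus Y$. Hence the process terminates, the segments cover $Z\setminus Y$, and a block that meets a segment lies inside it. The segments do not depend on $y$.

The *home* of a nonempty core $K=K(R)$ is the first-chosen segment $J$ among those that $K$ meets. The interval $K\cup J$ lies in the piece from which $J$ was chosen. Therefore $H(K\cup J)\le H(J)$ and $H(K)\le H(J)$. These give, respectively,
$$|K\setminus(J\cup Y)|\le\mu|K\cap Y|,\tag{3}$$
$$(|R|-H(J))^+\le|R|-|K|+(1+\mu)|K\cap Y|.\tag{4}$$

*Step 3: covering the segments.* Fix a segment $J$, and put $g=|J\setminus Y|$ and $w=|J\cap Y|$. Let $N_J$ be the measure of the part of $J\setminus Y$ not covered by cores with home $J$.

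A bid whose core has home $J$ is owned by a block inside $J$ or by a block to the left of $J$. Bids of the first kind have total length at most $e\kappa w$, by Lemma 4(3). Bids of the second kind have distinct lengths, by Lemma 4(2) at the left endpoint of $J$. Let $L_J$ be the largest length of the second kind, or 0 if there is none. Then
$$N_J\ge(g-e\kappa w-\kappa L_J)^+ .$$
Applying Lemma 6 and summing over the segments,
$$\frac z{14}\le\mathbb E\sum_J\big(N_J+(L_J-H(J))^+\big).$$

Let $N$ be the measure of the part of $Z\setminus Y$ not covered by $\mathcal R$. By (3), $\sum_JN_J\le N+\mu M$. Each core has only one home, so (4) gives $\sum_J(L_J-H(J))^+\le\Delta+(1+\mu)M$.

To bound $N$, take a minimal family of dense intervals with union $Z$. It covers each point at most twice. For each member $I$, the set $X_I$ is covered by $Y$ and the bids in $\mathcal R$. Hence $\mathbb EN\le2\eta|Z|\le2\eta(|Y|+z)$. As $1+2\mu=12.5$,
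$$\frac z{14}\le2\eta(|Y|+z)+\mathbb E[\Delta+12.5M].\tag{5}$$

With $\eta=1/140$, inequalities (2) and (5) give $5G_A\ge\frac1{35}|Y_0|+\frac2{35}z-\frac1{70}|Y|$. ∎

Adding Lemmas 5 and 7 gives $175G_A+G_B\ge|Y|/2$. The expected span of the final algorithm is therefore
$$(1+e)|Y|-\frac{175G_A+G_B}{176}\le\Big(1+e-\frac1{352}\Big)\mathrm{OPT}.$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We start from a nested construction with ratio nearly 4, as in [1, 3], and arrange that the offline and online schedules are almost disjoint. We then fill the algorithm's idle time with tiny copies of a hard instance and iterate. Copies that fall inside the offline busy set cost the optimum nothing. The tight example in [1] uses rigid jobs in this role against one specific algorithm.

We first recall the classical lower bound for online bidding; see [7].

**Lemma 8.** For every $0<c<4$ there is an $m$ such that every integer sequence $0=i_0<i_1<\dots<i_n=m$ has an index $k\ge1$ with $i_1+\dots+i_k>c(i_{k-1}+1)$.

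*Proof.* Suppose $S_k:=i_1+\dots+i_k\le c(i_{k-1}+1)$ for all $k$. Then $m\le8^n$, so $n$ is large when $m$ is.

Fix $c'\in(c,4)$. Since $i_{k-1}\ge k-1$, there is $k_0\ge3$, depending only on $c$ and $c'$, such that
$$S_k\le c'i_{k-1}=c'(S_{k-1}-S_{k-2})\quad\text{for }k\ge k_0.$$
For such $k$, the ratios $\rho_k=S_k/S_{k-1}$ satisfy $\rho_k\le c'(1-1/\rho_{k-1})\le(c'/4)\rho_{k-1}$. Thus $1<\rho_n\le4(c'/4)^{n-k_0}$, which fails for large $n$. ∎

An adversary's decisions at time $t$ may depend on the algorithm's behaviour before $t$. Against a deterministic algorithm this yields a fixed instance. All guarantees below hold for every feasible behaviour, with or without restarts. When an adversary is used as a subroutine, it watches only the work done on its own jobs.

**Lemma 9 (frame).** Fix $c$ and $m$ as in Lemma 8. For every integer $N\ge1$ there are $\Lambda\ge1$ and an adversary that releases $Nm$ jobs with windows in $[0,\Lambda)$ and guarantees the following. Let $X$ be the union of the completed executions of these jobs. Then there are $S\ge N$ and a union $Y\subseteq[0,\Lambda)$ of $N+1$ intervals such that every job fits one of the intervals, and
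$$|Y|\le S+m,\qquad|X\cup Y|\ge(1+c)S.$$

*Proof.* Put $D_q=(2Nm+10)\,m\,(3m)^{N-q}$ for $1\le q\le N$, and put $\Lambda=2mD_1$.

There are $N$ phases, the first starting at $t_1=0$. At the start $t_q$ of phase $q$, release jobs of lengths $i=1,\dots,m$ with deadlines $t_q+iD_q-4m$. *Checkpoint $i$* is the time $t_q+iD_q$. The phase ends at the first checkpoint $i$ at which the union of the already completed executions of its jobs has measure greater than $ci$. Set $T_q=i$ and $t_{q+1}=t_q+T_qD_q$.

*The phase ends at some checkpoint $i\le m$.* Suppose not. At checkpoint $m$ all its jobs are complete, and their completed executions have a union of measure less than $4m$.

Put $i_0=0$. While $i_{k-1}<m$, let $K_k$ be the maximal interval of this union that contains the execution of job $i_{k-1}+1$. Let $i_k$ be the largest length of a job of the phase completed within $K_k$. The $i_k$ increase, so the $K_k$ are distinct, and $|K_k|\ge i_k$.

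Since $|K_k|<4m$, the interval $K_k$ ends by checkpoint $i_{k-1}+1$. The completed measure at that checkpoint is therefore at least $i_1+\dots+i_k$. By Lemma 8 the phase would have ended, a contradiction.

Put $S=\sum_qT_q\ge N$. The phases are disjoint, so $|X|\ge cS$.

*The offline intervals.* The interval $[t_q,t_q+D_q-4m)$ lies in the window of every job of phase $q$. It contains more than $2Nm$ consecutive intervals of length $m$. Each of the $Nm$ completed executions meets at most two of them. Hence it contains an interval $Y_q$ of length $T_q$ that is disjoint from $X$. All jobs of phase $q$ of length at most $T_q$ fit $Y_q$.

Every other job of phase $q$ has deadline at least $t_{q+1}+D_q-4m$. Moreover,
$$t_{N+1}-t_{q+1}\le m\sum_{h>q}D_h\le D_q/2\le D_q-5m .$$
So all these jobs fit $Y_{N+1}=[t_{N+1},t_{N+1}+m)$.

Take $Y=\bigcup_{q\le N+1}Y_q$. Then $|Y|\le S+m$ and $|X\cup Y|\ge|X|+S$. All windows and all $Y_q$ end by $m\sum_qD_q+m\le\Lambda$. ∎

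An *$(\alpha,\beta)$-adversary* releases finitely many jobs with windows in $[0,1)$, forces span at least $\alpha$, and guarantees $\mathrm{OPT}\le\beta$. It can be scaled to any interval. A single job with $r=0$ and $p=d=1$ gives a $(1,1)$-adversary.

Fix $0<c<4$ and $\varepsilon>0$. Take $m$ from Lemma 8, an integer $N\ge(m+2)/\varepsilon$, and $\Lambda$ from Lemma 9. Let $0<\sigma\le1/(Nm+2N+2)$.

**Lemma 10 (amplification).** Suppose an $(\alpha,\beta)$-adversary exists with $0\le\alpha\le1$ and $\frac{1+\varepsilon}{1+c}\le\beta\le1$. Then an $(\alpha-3\sigma,\ \beta-1/\Lambda)$-adversary exists.

*Proof.* Run the frame adversary on $[0,\Lambda)$. In parallel, repeat the following from time 0, for as long as at least $\sigma+\sigma^2$ time remains:

1. Observe a *tick* of length $\sigma^2$.
2. If no frame job was running at some moment of the tick, run a scaled $(\alpha,\beta)$-adversary on the next interval of length $\sigma$. Call this interval a *slot*.

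*Online cost.* The algorithm is busy throughout every tick that is not followed by a slot. It is busy for at least an $\alpha$ fraction of every slot. The other ticks have total length at most $(\Lambda/\sigma)\sigma^2$, and less than $2\sigma$ is left at the end. So the span is at least $(\alpha-3\sigma)\Lambda$.

*Offline cost.* Run the frame jobs in $Y$, and schedule each slot's jobs optimally within that slot. Slots contained in $Y$ add no cost.

A completed frame execution meets at most one slot. Otherwise it would cover the tick just before the second slot, and that slot would not exist. Also, at most $2(N+1)$ slots meet $Y$ without being contained in it. Hence the slots not contained in $Y$ have total length at most
$$\Lambda-|X\cup Y|+\sigma(Nm+2N+2)\le\Lambda-(1+c)S+1.$$
It follows that
$$\mathrm{OPT}\le S+m+\beta\big(\Lambda-(1+c)S+1\big)\le\beta\Lambda-\varepsilon N+m+1\le\beta\Lambda-1.$$
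Rescale $[0,\Lambda)$ to $[0,1)$. ∎

Take $\sigma<1/(3\Lambda)$ as well. Starting from the $(1,1)$-adversary, apply Lemma 10 until $\beta<(1+\varepsilon)/(1+c)$. This takes at most $\Lambda$ steps. So every deterministic algorithm has ratio at least
$$(1-3\sigma\Lambda)\,\frac{1+c}{1+\varepsilon}.$$
The number $\Lambda$ does not depend on $\sigma$. Letting $\sigma\to0$, then $\varepsilon\to0$ and $c\to4$, proves Theorem 2. ∎

## 4. Proof of Theorem 3

An oblivious adversary cannot see the algorithm's idle time, so it must decide in advance which times to leave unfilled. Fix $0<\alpha<2/3$ and a large integer $m$.

**One phase.** In local time, a phase occupies $[-m,4m)$. Draw $V\in[1,m-1]$ with $\Pr[V\ge x]=1/x$ on this range. This is the usual hard distribution for bidding; compare [6]. Put $T=\lfloor V\rfloor+1$, so that $\mathbb ET\le2+\ln(m-1)$.

At time $-m$, release jobs of lengths $1,\dots,m$. Job $i\le T$ has starting deadline $1.8(i-1)$. The other jobs have starting deadlines at or after the end of the phase.

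Call $[0,4T)$ the *quiet part*. During it, nothing is revealed except the starting deadlines of the jobs $i\le T$. Everything revealed before time 0 is independent of $V$. Give time weight 1 in the quiet part and weight $1-\alpha\ge1/3$ elsewhere.

**Lemma 11.** For large $m$ and every deterministic algorithm, the part of the phase covered by the phase's jobs has expected weight at least $4\alpha\,\mathbb ET+1$.

*Proof.* Condition on everything revealed before time 0. Let $\tau_i\le1.8(i-1)$ be the start time of job $i$ when $V=m-1$. If $V\ge u$, the algorithm's view up to time $1.8u$ is the same as when $V=m-1$. So job $i$ starts at $\tau_i$ whenever $V\ge\tau_i/1.8$.

Put $i_0=0$. While $i_{k-1}<m$, let $i_k$ be the largest index $i>i_{k-1}$ that minimizes $\tau_i$. This ends with $i_n=m$. Put $u_k=\tau_{i_k}/1.8$ for $1\le k\le n$, and $u_{n+1}=m-1$. The $u_k$ are nondecreasing, $u_1\le0$, and $u_{k+1}\le i_k$. Thus, whenever $V\ge u_k$, the algorithm covers
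$$E_k=[1.8u_k,\ 1.8u_k+u_{k+1}).$$

Let $k_0$ be the last index with $u_{k_0}<1$, and put $u^*=u_{k_0+1}$. We count the following sets, which are disjoint and lie inside the phase:

- $E_{k_0}$, if $V<u^*$;
- for $k_0<k\le n$, all of $E_k$, if $u_k\le V<u_{k+1}$;
- for $k_0<k\le n$, the part of $E_k$ before time $1.8u_{k+1}$, if $V\ge u_{k+1}$.

The first item contributes expected weight at least $(u^*-1)/3$. All times in $[0,4V)$ have weight 1, and $V$ has density $x^{-2}$ below $m-1$. So an index $k>k_0$ with $\rho=u_{k+1}/u_k$ contributes at least
$$f(\rho)=\min\{1,\ 1.8(1-1/\rho)\}+\rho-1-\frac23\int_1^\rho\frac{(1.8+\rho-4v)^+}{v^2}\,dv .$$
The subtracted term is 0 for $\rho\le2.2$. For larger $\rho$ it equals $\frac83(w-1-\ln w)$, where $w=(\rho+1.8)/4$.

We claim that $\varphi(\rho):=f(\rho)-\frac83\ln\rho\ge0$ for all $\rho\ge1$. Note that $\varphi(1)=0$.

- On $[1,2.2]$ we have $\varphi'(\rho)=(\rho^2-\frac83\rho+1.8)/\rho^2$. This is positive, because the quadratic has negative discriminant.
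- On $[2.2,2.25]$ the same expression exceeds $0.15$, while the subtracted term has derivative $\frac23(1-1/w)<0.01$. So $\varphi$ still increases.
- For $\rho\ge2.25$,
$$\varphi(\rho)=\frac\rho3+\frac{22}{15}+\frac83\ln\frac{\rho+1.8}{4\rho},\qquad\varphi'(\rho)=\frac13-\frac{4.8}{\rho(\rho+1.8)}.$$
The minimum on this range is $\varphi(3)=\frac{37}{15}-\frac83\ln\frac52>0.02$.

The logarithms telescope, so the expected weight is at least
$$\frac{u^*-1}3+\frac83\ln\frac{m-1}{u^*}\ge\frac83\ln(m-1)-4.$$
Since $4\alpha<8/3$, this is at least $4\alpha\,\mathbb ET+1$ for large $m$. ∎

**Amplification.** An *$(\alpha,\beta)$-distribution* is a finitely supported distribution on instances with windows in $[0,1)$ such that every deterministic flexible-rigid algorithm has expected span at least $\alpha$, and $\mathbb E\,\mathrm{OPT}\le\beta$. A single job with $r=0$ and $p=d=1$ gives an $(\alpha,1)$-distribution.

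Fix $\varepsilon>0$, an integer $N\ge m/\varepsilon$, and $\Lambda=5mN+m$. Suppose we have an $(\alpha,\beta)$-distribution with $\beta\ge\frac15+\varepsilon$.

Concatenate $N$ independent phases, followed by a final interval of length $m$. In each phase, the jobs longer than $T$ get the start of the final interval as their starting deadline. Cut all time outside the quiet parts into slots of length $\sigma=1/(2m)$. Place an independent scaled sample of the given distribution in each slot. The result is finitely supported, because it depends on each $V$ only through $T$.

*Online cost.* Call a slot *covered* if it lies inside the execution of a phase job that started strictly before the slot. This event does not depend on the slot's own sample.

A covered slot costs $\sigma$. Any other slot costs at least $\alpha\sigma$ in expectation. Indeed, conditioned on the phases and all other samples, the handling of that slot's jobs is a deterministic flexible-rigid algorithm.

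Each phase job meets at most two uncovered slots. By Lemma 11, the expected span is at least
$$\alpha(\Lambda-4N\,\mathbb ET)+N(4\alpha\,\mathbb ET+1)-2\sigma Nm=\alpha\Lambda.$$

*Offline cost.* In each phase, run the jobs of length at most $T$ in $[-m,-m+T)$. Slots in this interval add no cost. Run all remaining phase jobs in the final interval. Then
$$\mathbb E\,\mathrm{OPT}\le m+N\,\mathbb E\big[T+\beta(5m-5T)\big]\le\beta\Lambda+m-5\varepsilon N\le\beta\Lambda-4m.$$

Rescaling gives an $(\alpha,\beta-4m/\Lambda)$-distribution. The decrement does not depend on $\beta$, so finitely many steps reach $\beta<\frac15+\varepsilon$.

By Yao's principle, every randomized algorithm has ratio at least $\alpha/(\frac15+\varepsilon)$. Letting $\varepsilon\to0$ and $\alpha\to2/3$ proves Theorem 3. ∎

## References

1. A. Calinescu, G. Călinescu, P.-J. Wan. On randomized online span minimization. arXiv:2608.08372, 2026.
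2. F. Koehler, S. Khuller. Busy time scheduling on a bounded number of machines. WADS 2017.
3. M. Liu, X. Tang. Brief announcement: Scheduling jobs for minimum span: improved bounds and learning-augmented algorithms. SPAA 2024.
4. M. Liu, S. Khuller, X. Tang. Online span minimization for flexible uniform jobs. arXiv:2606.06681, 2026.
5. M. Bienkowski et al. New results on multi-level aggregation. *Theoretical Computer Science*, 2021.
6. T. Lu. Online line aggregation with deadlines: randomized guarantees and learning-augmented tradeoffs. arXiv:2609.26259, 2026.
7. M. Chrobak, C. Kenyon, J. Noga, N. E. Young. Incremental medians via online bidding. *Algorithmica*, 2008.
8. W. L. Ruzzo, M. Tompa. A linear time algorithm for finding all maximal scoring subsequences. ISMB 1999.
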